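\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\MM}{{\mathcal S}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
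\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\title[Hodge to de Rham degeneration for supervarieties]{Optimal Hodge to de Rham degeneration for supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero the Hodge to de Rham spectral sequence of a smooth proper supervariety of dimension $n|m$ degenerates at the page $\min(n+2,\lceil m/2\rceil+1)$, and that for all $n$ and $m$ each of the earlier pages can be infinite-dimensional.
\end{abstract}

\maketitle

\section{The general bound}

\subsection{Introduction}

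Let $X$ be a smooth proper supervariety of dimension $n|m$ over a field $k$ of characteristic zero, and let $X_0$ be the underlying variety. Filtering the de Rham complex by the degree of forms, one gets the {\it Hodge to de Rham} spectral sequence
$$E_1^{pq}(X)=H^q(X,\Om^p_X)\implies H^{p+q}_{dR}(X).$$
For $m=0$ it degenerates at $E_1$ (see \cite{DI}). For $m>0$ there are nonzero forms of every degree, and $E_1(X)$ may be infinite-dimensional. The limit is still finite-dimensional, since $H_{dR}(X)\simeq H_{dR}(X_0)$ (see \cite[Sec.\ 1.2]{P}).

Cacciatori, Noja and Re asked whether this spectral sequence always degenerates at $E_2$ when $X_0$ is K\"ahler \cite[Problem 5.14]{CNR}. Polishchuk \cite[Sec.\ 2]{P} proved degeneration at $E_2$ for split supervarieties and for $m=2$, and found a counterexample of dimension $1|3$. He also pointed out that no example with infinite-dimensional $E_2$ was known \cite[Sec.\ 1.4]{P}. To our knowledge, for $m\ge 3$ the only general bound has been the trivial one, degeneration at $E_{n+2}$, and no nonzero differential $d_r$ with $r\ge 3$ has been exhibited.

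In this paper we settle both the degeneration and the finiteness problem in every dimension. Set
$$r(n,m):=\min\bigl(n+2,\ \lceil m/2\rceil+1\bigr).$$
We prove that in dimension $n|m$ the spectral sequence always degenerates at $E_{r(n,m)}$, whereas for every $r<r(n,m)$ there is a supervariety of dimension $n|m$ with infinite-dimensional $E_r$ (see Theorem \ref{main-thm}). For $m=2$ the first assertion is Polishchuk's degeneration theorem. The second assertion comes from supervarieties of dimension $n|2n+1$ on which $d_{n+1}$ has infinite rank (see Theorem \ref{example-thm}). In particular, $E_2$ can be infinite-dimensional already in dimension $1|3$.

The proof of the bound starts from the homotopy given by the Euler vector field, which was used in the split case in \cite[Sec.\ 2.1]{P}. In general Euler fields exist only locally. The idea of measuring non-splitness by their failure to glue goes back to Koszul \cite{Koszul} (see also \cite{Bet}). Our observation is that two local homotopies differ by an operator which raises the order of vanishing along $X_0$ by two. The examples are torsors for the odd additive group $\A^{0|1}$. We first construct the required classes, by an explicit formula, on an auxiliary supervariety of large dimension, and then reduce both the even and the odd dimension.

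Here is the plan. In Sec.\ \ref{euler-sec} we compare the local homotopies, and in Sec.\ \ref{deg-sec} we deduce the bound and state the main theorem. Sec.\ \ref{ex-sec} is devoted to the examples. In Sec.\ \ref{torsor-sec} we give a nonvanishing criterion, and in Sec.\ \ref{constr-sec} we construct the supervarieties. The computation needed to apply the criterion occupies Sec.\ \ref{model-sec} and Sec.\ \ref{cocycle-sec}. For the foundations of supergeometry see \cite{Manin} and \cite{BHRP}.

\bigskip

\noindent
{\it Conventions}. All fields have characteristic zero. Signs are governed by the total parity, i.e., the sum of the parity and the degree. Thus, $d$ is an odd derivation, and $d\theta$ is even for an odd function $\theta$. Square brackets denote free supercommutative algebras. We write $\NN\sub\OO_X$ for the ideal of $X_0$, and $F^p$ for the subcomplex of forms of degree $\ge p$. We denote by $Z_r^{pq}(X)\sub E_1^{pq}(X)$ the subspace of classes killed by $d_1,\ldots,d_{r-1}$. It is the image of the map
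$$H^{p+q}(X,F^p\Om^\bullet_X/F^{p+r}\Om^\bullet_X)\to H^q(X,\Om^p_X).$$

\subsection{Local Euler vector fields}\label{euler-sec}

Let $X$ be a smooth supervariety of dimension $n|m$, not necessarily proper. Let $K^\bullet$ be the kernel of the restriction $\Om^\bullet_X\to\Om^\bullet_{X_0}$, and for $a\ge 0$ set
$$K^p_a:=K^p\cap\NN^a\Om^p_X.$$
This filtration counts the odd coordinates but not their differentials, so it is not preserved by $d$.

Locally we can choose a splitting $\OO_X\simeq\OO_{X_0}[\theta_1,\ldots,\theta_m]$. Let $\xi=\sum_i\theta_i\pa_{\theta_i}$ be its Euler field. The Lie derivative $L_\xi$ acts on $\Om^\bullet_X=\Om^\bullet_{X_0}[\theta,d\theta]$ by the total degree in $\theta$ and $d\theta$, and $K^\bullet$ is the part where this degree is positive. Hence $L_\xi$ is invertible on each $K^p_a$, and we can set
$$h_\xi:=i_\xi L_\xi^{-1}:K^{p+1}\to K^p,$$
where $i_\xi$ is the contraction. Cartan's formula gives $dh_\xi+h_\xi d=\id$. In particular, $K^\bullet$ is acyclic.

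\begin{lemma}\label{euler-lem}
(i) If $\xi$ and $\xi'$ are the Euler fields of two splittings over the same open set, then $(h_\xi-h_{\xi'})(K^{p+1}_a)\sub K^p_{a+2}$.

\noindent
(ii) Every closed local section of $K^p_m$ is zero.
\end{lemma}

\begin{proof}
(i) For an even function $f$ one has $\xi(f)\in\NN^2$, and for an odd function $f$ one has $\xi(f)\equiv f \bmod \NN^3$. The same holds for $\xi'$, so the derivation $v=\xi-\xi'$ takes values in $\NN^2$. Thus, $i_v$ raises the $\NN$-adic order of forms by at least $2$. Since $d$ lowers this order by at most $1$, the operator $L_v=di_v+i_vd$ raises it by at least $1$. The operator $i_{\xi'}$ also raises it by at least $1$. Now the assertion follows from the identity
$$h_\xi-h_{\xi'}=i_vL_\xi^{-1}-i_{\xi'}L_\xi^{-1}L_vL_{\xi'}^{-1}.$$

\noindent
(ii) For $m=0$ we have $K^\bullet=0$. For $m\ge 1$, a section of $K^p_m$ has the form $\theta_1\cdots\theta_m\varphi$ with $\varphi\in\Om^\bullet_{X_0}[d\theta]$. The coefficient of $\theta_2\cdots\theta_m$ in its differential is $d\theta_1\cdot\varphi$, and $d\theta_1$ is not a zero divisor.
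\end{proof}

\begin{prop}\label{nilp-prop}
Let $s=\lceil m/2\rceil$. Then for every $p\ge 0$ the map
$$H^*(X,F^{p+s}K^\bullet)\to H^*(X,F^pK^\bullet)$$
is zero.
\end{prop}

\begin{proof}
Let $\ZZ^p\sub K^p$ be the subsheaf of closed forms, and set $\ZZ^p_a=\ZZ^p\cap K^p_a$. Since $K^\bullet$ is acyclic, $F^pK^\bullet$ is quasi-isomorphic to $\ZZ^p[-p]$. The map on hypercohomology induced by $F^{p+1}K^\bullet\sub F^pK^\bullet$ becomes, up to sign, the connecting homomorphism $\delta:H^q(\ZZ^{p+1})\to H^{q+1}(\ZZ^p)$ of the sequence
\begin{equation}\label{Z-seq}
0\to\ZZ^p\to K^p\xrightarrow{d}\ZZ^{p+1}\to 0.
\end{equation}
So we have to show that $\delta^s=0$.

Let $\PP^p_a\sub K^p$ be the subsheaf of those $\varphi$ for which
$$d\varphi\in K^{p+1}_a \quad\text{and}\quad \varphi-h_\xi(d\varphi)\in K^p_{a+2}.$$
By Lemma \ref{euler-lem}(i), it does not depend on $\xi$, so it is defined on all of $X$. The sequence
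$$0\to\ZZ^p_{a+2}\to\PP^p_a\xrightarrow{d}\ZZ^{p+1}_a\to 0$$
is exact, since locally $h_\xi$ is a section of $d$. It maps to \eqref{Z-seq}. Hence $\delta$ sends the image of $H^q(\ZZ^{p+1}_a)$ into the image of $H^{q+1}(\ZZ^p_{a+2})$. Starting from $a=0$, we see that $\delta^s$ takes values in the image of $H^*(\ZZ^p_{2s})$. Since $2s\ge m$, Lemma \ref{euler-lem}(ii) gives $\ZZ^p_{2s}=0$.
\end{proof}

\subsection{Degeneration and finiteness}\label{deg-sec}

\begin{theorem}\label{bound-thm}
The Hodge to de Rham spectral sequence of a smooth proper supervariety $X$ of dimension $n|m$ degenerates at $E_{r(n,m)}$.
\end{theorem}

\begin{proof}
Since $E_1^{pq}=0$ unless $0\le q\le n$, we have $d_r=0$ for $r\ge n+2$. Let $s=\lceil m/2\rceil$. It remains to show that every $z\in Z^{pq}_{s+1}(X)$ lifts to $H^{p+q}(F^p\Om^\bullet_X)$.

Lift $z$ to $H^{p+q}(F^p\Om^\bullet_X/F^{p+s+1}\Om^\bullet_X)$, and let $b\in H^{p+q+1}(F^{p+s+1}\Om^\bullet_X)$ be the coboundary of this lift. Then $b$ goes to zero in $H^{p+q+1}(F^p\Om^\bullet_X)$. Since the spectral sequence of $X_0$ degenerates at $E_1$, the map
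$$H^*(F^{p+s+1}\Om^\bullet_{X_0})\to H^*(F^p\Om^\bullet_{X_0})$$
is injective. Hence $b$ restricts to zero on $X_0$, and so it comes from $H^{p+q+1}(F^{p+s+1}K^\bullet)$. By Proposition \ref{nilp-prop}, the image of $b$ in $H^{p+q+1}(F^{p+1}\Om^\bullet_X)$ vanishes. This image is the obstruction to lifting $z$ to $H^{p+q}(F^p\Om^\bullet_X)$.
\end{proof}

\begin{remark}
The same proof applies to any compact complex supermanifold $X$ such that the spectral sequence of $X_0$ degenerates at $E_1$. This covers the compact K\"ahler case of the problem in \cite{CNR}.
\end{remark}

Theorem \ref{bound-thm} and the examples of Sec.\ \ref{ex-sec} give our main result.

\begin{theorem}\label{main-thm}
Let $k$ be a field of characteristic zero, and let $n\ge 0$, $m\ge 0$, $r\ge 1$. The following conditions are equivalent:

\noindent
(a) for every smooth proper supervariety of dimension $n|m$ over $k$, the Hodge to de Rham spectral sequence degenerates at $E_r$;

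\noindent
(b) for every such supervariety, the page $E_r$ is finite-dimensional;

\noindent
(c) $r\ge\min(n+2,\lceil m/2\rceil+1)$.
\end{theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) is Theorem \ref{bound-thm}, and (a)$\Rightarrow$(b) holds since $H_{dR}(X)\simeq H_{dR}(X_0)$ is finite-dimensional.

Suppose (c) fails, i.e., $n\ge r-1$ and $m\ge 2r-1$. There is a smooth proper $X$ over $k$ of dimension $(r-1)|(2r-1)$ with infinite-dimensional $E_r(X)$. Indeed, for $r=1$ take $\A^{0|1}$, and for $r\ge 2$ extend scalars in Theorem \ref{example-thm} below. The product
$$X\times\P^{n-r+1}\times\A^{0|m-2r+1}$$
is smooth and proper of dimension $n|m$, and has $X$ as a retract. So its page $E_r$ contains $E_r(X)$ as a direct summand, and (b) fails.
\end{proof}

\section{Examples in dimension $n|2n+1$}\label{ex-sec}

In this section we fix $n\ge 1$ and prove the following result.

\begin{theorem}\label{example-thm}
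There exists a smooth supervariety $X$ over $\Q$ of dimension $n|2n+1$, with $X_0$ projective and geometrically connected, such that
$$E_{n+1}^{p,n}(X)\neq 0 \quad\text{for all } p\ge 0.$$
In particular, $d_{n+1}:E_{n+1}^{p,n}(X)\to E_{n+1}^{p+n+1,0}(X)$ is nonzero for all $p>n$.
\end{theorem}

\subsection{A criterion for $\A^{0|1}$-torsors}\label{torsor-sec}

Let $X'$ be a smooth supervariety. An odd class in $H^1(X',\OO)$ defines an $\A^{0|1}$-torsor $X\to X'$. Locally $X=X'\times\A^{0|1}$, and the fiber coordinate $\theta$ is well defined up to adding an odd function on $X'$. A $p$-form on $X$ is a polynomial in $\theta$ and $d\theta$ with coefficients in $\Om^\bullet_{X'}$. This polynomial has degree at most $p+1$, and its part of degree $p+1$ is $f\cdot\theta(d\theta)^p$ for a function $f$ on $X'$. Since $f$ does not depend on the choice of $\theta$, we get a map
$$\si:\Om^p_X\to\OO_{X'},$$
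which is compatible with base change in $X'$.

\begin{lemma}\label{criterion-lem}
Assume that $X'$ is proper of even dimension $n$, and that $\si(z)\in H^n(X',\OO)$ is nonzero for some $z\in Z^{p,n}_{n+1}(X)$. Then $E^{p,n}_{n+1}(X)\neq 0$.
\end{lemma}

\begin{proof}
The differential $d$ does not raise the degree in $\theta$ and $d\theta$, so $\si$ vanishes on $d\Om^{p-1}_X$. Hence $z$ is not in the image of $d_1$. The differentials $d_r$ with $r\ge 2$ which end in the row $q=n$ start in rows $q>n$, so they are zero.
\end{proof}

\subsection{The construction}\label{constr-sec}

Fix a smooth projective curve $C$ of genus $2$ over $\Q$ and a nonzero form $\alpha\in H^0(C,\omega_C)$. Consider the maps
$$H^1(C,\TT_C)\xrightarrow{\alpha}H^1(C,\OO_C)\xrightarrow{\alpha}H^1(C,\omega_C).$$
The first is surjective, since $\alpha:\TT_C\to\OO_C$ has torsion cokernel. The second goes from a $2$-dimensional space to a $1$-dimensional one. So we can choose $\mu\in H^1(C,\TT_C)$ with
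\begin{equation}\label{mu-eq}
\mu\alpha\neq 0,\qquad \mu\alpha^2=0.
\end{equation}
Let $\CC$ be the deformation of $C$ over $\Q[\tau]/(\tau^2)$ with class $\mu$. Its $n$-th power $\CC^n$ over $\Q$ is smooth and projective over
$$S:=\Spec\Q[\tau_1,\ldots,\tau_n]/(\tau_1^2,\ldots,\tau_n^2).$$
We denote $S$-schemes and vector bundles on them by script letters, and their closed fibers by the corresponding italic letters. Fix also an abelian variety $A$ of dimension $2n$ over $\Q$, and a basis $u_1,\ldots,u_{2n}$ of $U:=H^1(A,\OO_A)$.

Let $\YY$ be a smooth $S$-scheme. By a {\it framed bundle} on $\YY$ we mean a vector bundle $\VV$ with a map $U\ot\OO_\YY\to\VV$. Viewing the $u_a$ as sections of $\VV$, we define the superscheme
$$\Sigma(\YY,\VV):=\Spec_\YY\Bigl({\bigwedge}^\bullet\VV\big/(\tau_i-u_iu_{n+i})_{1\le i\le n}\Bigr).$$
An $S$-morphism $f:\YY_1\to\YY_2$, together with a map of framed bundles $f^*\VV_2\to\VV_1$, induces a morphism $\Sigma(\YY_1,\VV_1)\to\Sigma(\YY_2,\VV_2)$.

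\begin{lemma}\label{smooth-lem}
The superscheme $\Sigma(\YY,\VV)$ is smooth over $\Q$, with underlying variety $Y$ and with $\NN/\NN^2\simeq V$.
\end{lemma}

\begin{proof}
Modulo $\NN^2$ the relations become $\tau_i=0$, which gives the last two assertions. Locally $\YY\simeq Y\times S$ and $\VV$ has a basis $\zeta$. Then ${\bigwedge}^\bullet\VV=R[\tau]/(\tau_i^2)$, where $R=\OO_Y[\zeta]$. Lift the $u_a$ to odd elements $\wt u_a\in R[\tau]$. The $R$-algebra endomorphism of $R[\tau]$ given by $\tau_i\mapsto\tau_i-\wt u_i\wt u_{n+i}$ is the identity modulo a nilpotent ideal of $R$, so it is an automorphism. Hence $R[\tau]/(\tau_i-\wt u_i\wt u_{n+i})\simeq R$. The relations $\tau_i^2=0$ already hold in this quotient, since $\wt u_i^2=0$.
\end{proof}

For example, $\Sigma(\CC^n,U\ot\OO)=P^n$, where $P$ is the supercurve of dimension $1|2$ obtained from $\CC$ by the base change $\tau=uu'$ to $\A^{0|2}=\Spec\Q[u,u']$. On the $i$-th factor of $P^n$ we have $(u,u')=(u_i,u_{n+i})$. Since $u\tau=0$, multiplication by $u$ gives a map $\OO_C\to\OO_P$, so we get an odd class $(\mu\alpha)u\in H^1(P,\OO)$. Let
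$$T\to P^n$$
be the $\A^{0|1}$-torsor given by the sum of the pull-backs of this class from the $n$ factors.

Next, set $\BB=\CC^n\times A$, so that $B=C^n\times A$ has dimension $3n$. Let
$$0\to\OO_\BB\to\EE\to U\ot\OO_\BB\to 0$$
be the pull-back of the extension on $A$ whose connecting map $U\to H^1(A,\OO_A)$ is the identity. Choose an ample line bundle $\OO(1)$ on $\BB$ such that $\EE^\vee(1)$ is globally generated and
\begin{equation}\label{vanishing-eq}
H^q(B,\Om^i_B(j))=0\quad\text{for all } q\ge 1,\ j\ge 1,\ i\ge 0.
\end{equation}
Then $\EE$ is a subbundle of $\GG:=\OO(1)^{\oplus N}$ for some $N$. Let $\zeta_0\in H^0(\GG)$ be the image of $1\in\OO_\BB\sub\EE$. The bundle $\WW:=\GG/\OO_\BB\zeta_0$ is framed by $U\ot\OO=\EE/\OO\sub\WW$. We set
$$M':=\Sigma(\BB,\WW),\qquad M:=M'\times_{P^n}T.$$
Thus, $M\to M'$ is an $\A^{0|1}$-torsor. The main part of the work is the following statement, proved in Sec.\ \ref{cocycle-sec}.

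\begin{prop}\label{class-prop}
For every $p\ge 0$ there exists $z\in Z^{p,n}_{n+1}(M)$ such that $\si(z)\neq 0$ in $H^n(M',\OO)$.
\end{prop}

The next lemma reduces the dimension for all $p$ at once.

\begin{lemma}\label{cut-lem}
There exist a smooth supervariety $X'$ over $\Q$ of dimension $n|2n$, with $X'_0$ projective and geometrically connected, and a morphism $X'\to M'$ such that $H^n(M',\OO)\to H^n(X',\OO)$ is injective.
\end{lemma}

\begin{proof}
For $j\ge 1$ we have an exact sequence
$$0\to{\bigwedge}^{j-1}W\to{\bigwedge}^jG\to{\bigwedge}^jW\to 0,$$
whose middle term has no higher cohomology by \eqref{vanishing-eq}. Hence $H^n({\bigwedge}^jW)\simeq H^{n+j}(\OO_B)$, which vanishes for $j>2n$. By Lemma \ref{smooth-lem}, it follows that $H^n(M',\NN^{2n+1})=0$. So the map
\begin{equation}\label{trunc-eq}
H^n(M',\OO)\to H^n(M',\OO/\NN^{2n+1})
\end{equation}
is injective.

Let $\pi:\YY\to\BB$ be the Grassmann bundle of rank $2n$ quotients of $\WW$, and let $\QQ$ be the universal quotient. By Bott's theorem (see \cite[Ch.\ 4]{Weyman}), the natural map ${\bigwedge}^jW\to R\pi_*{\bigwedge}^jQ$ is an isomorphism for $0\le j\le 2n$. In particular, for these $j$,
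\begin{equation}\label{lefschetz-eq}
H^q(B,{\bigwedge}^jW)\to H^q(Y,{\bigwedge}^jQ)\ \text{ is bijective for } q<n \text{ and injective for } q=n.
\end{equation}
Suppose $\dim Y>n$, and let $Y_1\sub Y$ be a smooth hypersurface section of large degree with respect to a very ample line bundle on $\YY$. Serre duality and Serre vanishing give $H^q(Y,({\bigwedge}^jQ)(-Y_1))=0$ for $q\le n$. So \eqref{lefschetz-eq} holds for $Y_1$ as well. By Serre vanishing, the equation of $Y_1$ lifts to $\YY$, and the lift defines a subscheme smooth over $S$. Repeating this, we replace $\YY$ by a closed subscheme which is smooth of relative dimension $n$ over $S$ and still satisfies \eqref{lefschetz-eq}. The case $q=j=0$ shows that $Y$ is geometrically connected.

Set $X'=\Sigma(\YY,\QQ)$, where $\QQ$ is framed as a quotient of $\WW$. It has dimension $n|2n$ and maps to $M'$. The pull-back of functions factors through $\OO_{M'}/\NN^{2n+1}$, and on the graded pieces of the $\NN$-adic filtrations it induces the maps \eqref{lefschetz-eq}. By the five lemma and induction on the length of the filtration, the map $H^q(M',\OO/\NN^{2n+1})\to H^q(X',\OO)$ is bijective for $q<n$ and injective for $q=n$. It remains to compose it with \eqref{trunc-eq}.
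\end{proof}

\begin{proof}[Proof of Theorem \ref{example-thm}]
Take $X'$ as in Lemma \ref{cut-lem}, and set $X=X'\times_{M'}M$. The pull-back to $X$ of the class $z$ from Proposition \ref{class-prop} satisfies the assumptions of Lemma \ref{criterion-lem}. Hence $E^{p,n}_{n+1}(X)\neq 0$. The kernel of $d_{n+1}$ on this space is $E_\infty^{p,n}(X)$, which is zero for $p>n$ because $H^{p+n}_{dR}(X_0)=0$.
\end{proof}

\subsection{A Dolbeault model}\label{model-sec}

Proposition \ref{class-prop} says that the composition
$$H^{p+n}(M,F^p\Om^\bullet_M/F^{p+n+1}\Om^\bullet_M)\to H^n(M,\Om^p_M)\xrightarrow{\si}H^n(M',\OO)$$
is nonzero. This can be checked over $\C$. By GAGA, applied to the graded pieces of the $\NN$-adic filtrations, it can also be checked in the analytic topology, which we use from now on. We are going to construct a model for the higher cohomology of $M$ in which all the odd functions $u_a$ are multiples of a single variable $x$.

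We use the Dolbeault complex $\AA_Y=\bigoplus\AA_Y^{p,q}$ of a complex supermanifold $Y$, i.e., the forms on the underlying cs manifold (cf.\ \cite{DM}). In a chart with even coordinates $z$ and odd coordinates $\zeta$, one has $\AA_Y=\AA_{Y_0}[\zeta,\pa\zeta]$ and $\db\zeta=0$, where $\AA_{Y_0}$ is the sheaf of smooth complex forms. A holomorphic map of charts with even part $z'=\varphi(z)+\psi(z,\zeta)$, where $\psi$ is nilpotent, acts on smooth functions by the finite sum
$$f\mapsto\sum_I\frac{1}{I!}\Bigl(\frac{\pa^{|I|} f}{\pa {z'}^I}\circ\varphi\Bigr)\psi^I.$$
This action extends to forms and commutes with $\pa$ and $\db$, so $\AA_Y$ is well defined and functorial. Each $\AA_Y^{p,\bullet}$ is a fine resolution of $\Om^p_Y$. Antiholomorphic forms on $Y_0$ are well defined sections of $\AA_Y$ killed by $\pa$. We write $D=\pa+\db$, and $F^p$ now denotes the filtration by the first degree.

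\begin{lemma}\label{curve-lem}
There exist an antiholomorphic $1$-form $c$ on $C$ representing $\pm\mu\alpha$, and global $(1,0)$-forms $\wh\alpha$ and $\wh\gamma$ on $P$, such that
$$D\wh\alpha=-D(\tau c),\qquad D\wh\gamma\equiv\wh\alpha c \mod (\tau,D\tau).$$
\end{lemma}

\begin{proof}
Let $(v_{ij})$ be a \v Cech cocycle of holomorphic vector fields defining $\CC$. The sheaf $\AA_P$ is glued from copies of $\AA_C[u,u',\pa u,\pa u']$ by the automorphisms $1+L_{\tau v_{ij}}$. Write $v_{ij}=v_i-v_j$ with smooth vector fields $v_i$ of type $(1,0)$. The ideal $(\tau,D\tau)$ has square zero, so the automorphisms $1+L_{\tau v_i}$ glue to an isomorphism of differential graded algebras
$$\AA_P\simeq\AA_C[u,u',\pa u,\pa u'].$$
It fixes antiholomorphic forms and sends a local holomorphic coordinate $z$ to $z+\tau v_i(z)$. The form $\nu=\db v_i$ is global and represents $\pm\mu$. Differentiating $z+\tau v_i(z)$, we see that for every $(1,0)$-form $\beta$ on $C$, the form $\beta+\tau\,\nu\beta$ has type $(1,0)$ on $P$, where $\nu\beta$ is the contraction. In particular, $\tau\beta$ has type $(1,0)$ on $P$.

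On $C$, write $\nu\alpha=\db g-c$ with $g$ smooth and $c$ antiholomorphic. By \eqref{mu-eq}, there is a $(1,0)$-form $\gamma$ on $C$ with $D\gamma=\alpha c$. Then the forms
$$\wh\alpha=\alpha-\tau c+D(\tau g)=(\alpha+\tau\,\nu\alpha)+\tau\,\pa g+g\,D\tau,\qquad \wh\gamma=\gamma+\tau\,\nu\gamma$$
have the required properties.
\end{proof}

Let $c_i$, $\wh\alpha_i$, $\wh\gamma_i$ be the pull-backs of these forms from the $i$-th factor of $P^n$. Up to sign, the class of $T$ is represented by
$$\eta=\sum_{i=1}^nc_iu_i.$$
So $T$ has a global smooth fiber coordinate $\theta$ with $\db\theta=\pm\eta$. Changing the sign of $\theta$ changes $\si$ at most by a sign, so we may assume that $\db\theta=\eta$. Setting $y=\pa\theta$, we get $\AA_M=\AA_{M'}[\theta,y]$, with
\begin{equation}\label{theta-eq}
D\theta=y+\eta,\qquad Dy=-D\eta.
\end{equation}

Now consider $\wt M':=\Sigma(\BB,(U\ot\OO)\oplus\GG)$, framed by the first summand. The natural surjections from $(U\ot\OO)\oplus\GG$ to $\WW$ and to $U\ot\OO$ embed $M'$ and $P^n\times A$ into $\wt M'$. All three have underlying variety $B$.

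Let $\la_1,\ldots,\la_{2n}$ be the antiholomorphic $1$-forms on $A$ representing the basis $u_1,\ldots,u_{2n}$. By the definition of $\EE$, each $u_a$ has a global smooth lift to $\EE\sub\GG$ of the local form
$$g_a=\zeta_a+\phi_a\zeta_0,$$
where $\zeta_a$ is a local holomorphic lift and $\phi_a$ is a local antiholomorphic function with $\db\phi_a=\la_a$. We regard $\zeta_0$ and $g_a$ as global odd sections of $\AA^{0,0}_{\wt M'}$, so that $\db g_a=\la_a\zeta_0$.

Adjoin a variable $x$ of bidegree $(0,-1)$ and even total parity, together with $\pa x$, and set $\db x=\zeta_0$, $\db\pa x=-\pa\zeta_0$. The elements $u_a-g_a-\la_ax$ are $\db$-closed. So $\pa$ and $\db$ descend to
$$\RR':=\AA_{\wt M'}[x,\pa x]\big/\bigl(u_a-g_a-\la_ax,\ \pa(u_a-g_a-\la_ax)\bigr)_{1\le a\le 2n}.$$
To describe $\RR'$ locally, choose even coordinates on $P^n\times A$ and complete $\zeta_0,\ldots,\zeta_{2n}$ to a basis $\zeta$ of $\GG$. The relations eliminate $u_a$ and $\pa u_a$, so
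\begin{equation}\label{local-eq}
\RR'=\AA_B[\zeta,\pa\zeta,x,\pa x].
\end{equation}
We will use two quotients of $\RR'$. Since $M'\sub\wt M'$ is given by the equations $\zeta_0=0$ and $u_a=\zeta_a$, we have
$$\RR'/(x,\pa x,\zeta_0,\pa\zeta_0)=\AA_{M'}.$$
Restriction to $P^n\times A$ gives
$$\MM':=\RR'/(\zeta,\pa\zeta)=\AA_{P^n\times A}[x,\pa x]\big/\bigl(u_a-\la_ax,\ \pa(u_a-\la_ax)\bigr),$$
where now $\db x=0$. Finally, set $\RR=\RR'[\theta,y]$ and $\MM=\MM'[\theta,y]$, with the differential \eqref{theta-eq}. We get surjections of double complexes of sheaves on $B$,
$$\AA_M\longleftarrow\RR\longrightarrow\MM.$$
Taking the coefficient of $\theta y^p$ defines maps $\si:\RR^{p,\bullet}\to(\RR')^{0,\bullet}$ and $\si:\MM^{p,\bullet}\to(\MM')^{0,\bullet}$. They commute with $\db$, because $\db\theta$ and $\db y$ do not involve $\theta$ and $y$. They are compatible with each other and with the map $\si$ for $M$. All these sheaves, and all their ideals, are fine. We write $\Gamma$ for global sections, taken in each bidegree.

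\begin{lemma}\label{model-lem}
(i) The map $H^n(\Gamma(\RR')^{0,\bullet},\db)\to H^n(M',\OO)$ is an isomorphism.

\noindent
(ii) Let $\JJ$ be the kernel of $\RR\to\MM$. Then $H^q(\Gamma\JJ^{p,\bullet},\db)=0$ for all $p\ge 0$ and $q\ge 1$.

\noindent
(iii) The class of $c_1\cdots c_n\la_1\cdots\la_{2n}x^{2n}$ in $H^n(\Gamma(\MM')^{0,\bullet},\db)$ is nonzero.
\end{lemma}

\begin{proof}
(i) By \eqref{local-eq}, the kernel of $(\RR')^{0,\bullet}\to\AA^{0,\bullet}_{M'}$ is locally the tensor product of $\AA^{0,\bullet}_{M'}$ with the ideal $(x,\zeta_0)\sub\C[x,\zeta_0]$. This ideal is acyclic, since $\db(x^j)=jx^{j-1}\zeta_0$. So the kernel is an acyclic complex of fine sheaves. As $B$ has finite cohomological dimension, its complex of global sections is acyclic.

\noindent
(ii) In the local description \eqref{local-eq}, give the generators $x$, $\pa x$, $\pa\zeta$, $\zeta$ the weights $1$, $1$, $2$, $3$, respectively. Give weight $0$ to $\AA_B$, $\theta$ and $y$. Filter $\RR$ by the ideals spanned by the monomials of weight at least $w$, for $w\ge 0$. This filtration is finite in each bidegree, and $u_a$, $\pa u_a$ have weight at least $1$.

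A change of even coordinates on $P^n\times A$ alters sections of $\AA_B$ by elements of the ideal $(u_a,\pa u_a)$. A change of basis $\zeta'=h\zeta$ gives $\pa\zeta'=h\,\pa\zeta+\pa h\cdot\zeta$, where the second term has higher weight. Hence the filtration is globally defined. On the associated graded algebra, both $\zeta$ and $\pa\zeta$ transform as bases of $G$.

The differential $\db$ kills $\zeta$ and $\pa\zeta$, and strictly raises the weights of $x$, $\pa x$, $\theta$ and $y$. Therefore the associated graded complex of $\JJ^{p,\bullet}$ is a direct sum of Dolbeault complexes of bundles
$$\Om^i_B\ot{\bigwedge}^jG\ot S^lG,\qquad j+l\ge 1,$$
each multiplied by a monomial in $x,\pa x,\theta,y$. These bundles are sums of copies of $\Om_B^i(j+l)$, so by \eqref{vanishing-eq} they have cohomology only in degree $0$. The monomials have second degree $\le 0$, and the assertion follows.

\noindent
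(iii) Let $\Lambda$ be the algebra of global antiholomorphic forms on $B$, with zero differential. Consider the map of complexes $\Lambda[x]\to\Gamma(\MM')^{0,\bullet}$, and filter both sides by the powers of $x$. These filtrations are finite in each degree. The associated graded map $\Lambda[x]\to\Gamma\AA_B^{0,\bullet}[x]$ is a quasi-isomorphism by Hodge theory. So the cohomology of $\Gamma(\MM')^{0,\bullet}$ is $\Lambda[x]$. Our element is nonzero in $\Lambda[x]$, since $c\neq 0$ by \eqref{mu-eq}.
\end{proof}

\subsection{An explicit cocycle}\label{cocycle-sec}

\begin{proof}[Proof of Proposition \ref{class-prop}]
We write down a cocycle in $F^p\Gamma\MM/F^{p+n+1}\Gamma\MM$ and then transfer it to $M$.

\medskip

\noindent
{\bf Step 1. Relations in $\Gamma\MM$}.
For $1\le i\le n$, set
$$\eps_i=c_i\la_i,\qquad \rho_i=\eps_i\la_{n+i},\qquad \beta_i=\la_i\wh\gamma_i.$$
The elements $\eps_i$ and $\beta_i$ are even, $\rho_i$ is odd, and $\eps_i$, $\rho_i$, $\la_a$ are $D$-closed. In $\MM$ we have $u_a=\la_ax$. Hence
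$$\tau_i=\la_i\la_{n+i}x^2,\qquad \eta=x\sum_i\eps_i.$$
In particular, $\la_i$ annihilates $\tau_i$ and $D\tau_i$. So Lemma \ref{curve-lem} gives the first two of the relations
\begin{equation}\label{relations-eq}
D\wh\alpha_i=-D(x^2)\rho_i,\qquad D\beta_i=-\eps_i\wh\alpha_i,\qquad \eps_i\rho_i=0,
\end{equation}
and the third holds since $c_i^2=0$.

Define odd derivations $D_0$ and $L$ of $\MM=\MM'[\theta,y]$ by
\begin{align*}
D_0|_{\MM'}&=D, & D_0\theta&=y, & D_0y&=0,\\
L|_{\MM'}&=0, & L\theta&=x, & Ly&=-Dx.
\end{align*}
Using \eqref{theta-eq}, one checks on generators that
\begin{equation}\label{D-eq}
D=D_0+\sum_i\eps_iL,\qquad D_0L+LD_0=0,\qquad L^2=0.
\end{equation}

\noindent
{\bf Step 2. An operator identity}.
Let $t_1$ and $t_2$ be even formal parameters. We let elements of $\Gamma\MM'$ act on $\Gamma\MM$ by left multiplication, and consider the odd operators
$$O_i=\rho_i+t_1(\wh\alpha_i-\beta_iL)+t_2\la_{n+i}.$$
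They anticommute with $L$ and with $D(x^2)$. By \eqref{relations-eq} and \eqref{D-eq},
$$D_0O_i+O_iD_0=t_1\bigl(-D(x^2)\rho_i+\eps_i\wh\alpha_iL\bigr),\qquad
\eps_iLO_i=-t_1\eps_i\wh\alpha_iL+t_2L\rho_i.$$
Adding these, we get
\begin{equation}\label{O-eq}
D_0O_i+O_iD_0+\eps_iLO_i=\bigl(t_2L-t_1D(x^2)\bigr)\rho_i.
\end{equation}
Set
$$\Pi=O_1\cdots O_n,\qquad \Pi'=\sum_iO_1\cdots O_{i-1}\,\rho_i\,O_{i+1}\cdots O_n.$$
In the composition $D\circ\Pi$, move $D_0$ to the right end, and move each $\eps_iL$ to the $i$-th factor. This gives
$$D\circ\Pi=(-1)^n\Pi D_0+\sum_i(-1)^{i-1}O_1\cdots O_{i-1}\,(D_0O_i+O_iD_0+\eps_iLO_i)\,O_{i+1}\cdots O_n.$$
By \eqref{O-eq}, it follows that
$$(-1)^nD\circ\Pi=\Pi D_0+\Pi'\bigl(t_2L-t_1D(x^2)\bigr).$$
Define operators $\Pi_{jl}$, for $j,l\ge 0$ and $j+l\le n$, by
$$\Pi=\sum_{j+l\le n}\frac{t_1^jt_2^l}{(n-j-l)!}\,\Pi_{jl}.$$
Each term of $\Pi_{jl}$ contains exactly $n-j-l$ of the factors $\rho_i$, so
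$$\Pi'=\sum_{j+l<n}\frac{t_1^jt_2^l}{(n-j-l-1)!}\,\Pi_{jl}.$$
Comparing coefficients, we obtain
\begin{equation}\label{Pi-eq}
(-1)^nD\circ\Pi_{jl}=\Pi_{jl}D_0+\Pi_{j,l-1}L-\Pi_{j-1,l}D(x^2),
\end{equation}
where operators with a negative index are zero.

\medskip

\noindent
{\bf Step 3. The cocycle}.
Define rational numbers $\kappa_j$ by $\kappa_0=1$ and $2\kappa_{j+1}=(2n-2j+p+1)\kappa_j$. For $j+l\le n$ set
$$f_{jl}=(-1)^l\kappa_j\,x^{2n-2j-l}\,\theta y^{p+l},\qquad\text{and let}\qquad \Xi=\sum_{j+l\le n}\Pi_{jl}f_{jl}.$$
The operators $\rho_i$, $\wh\alpha_i-\beta_iL$ and $\la_{n+i}$ have bidegrees $(0,3)$, $(1,0)$ and $(0,1)$. So $\Pi_{jl}f_{jl}$ has bidegree $(p+j+l,\,n-j-l)$. Thus, $\Xi$ lies in $F^p$ and has total degree $p+n$.

Suppose $j+l<n$, and put $e=2n-2j-l$. Then
\begin{align*}
D_0f_{jl}&=(-1)^l\kappa_j\bigl(x^ey^{p+l+1}+e\,x^{e-1}Dx\,\theta y^{p+l}\bigr),\\
Lf_{j,l+1}&=(-1)^l\kappa_j\bigl(-x^ey^{p+l+1}+(p+l+1)\,x^{e-1}Dx\,\theta y^{p+l}\bigr),\\
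D(x^2)f_{j+1,l}&=(-1)^l\,2\kappa_{j+1}\,x^{e-1}Dx\,\theta y^{p+l}.
\end{align*}
Since $e+p+l+1=2n-2j+p+1$, we get
$$D_0f_{jl}+Lf_{j,l+1}-D(x^2)f_{j+1,l}=0.$$
Hence, by \eqref{Pi-eq},
$$(-1)^nD\Xi=\sum_{j+l=n}\Pi_{jl}D_0f_{jl}\in F^{p+n+1}.$$
So $\Xi$ defines a class in $H^{p+n}(F^p\Gamma\MM/F^{p+n+1}\Gamma\MM)$. Its component of bidegree $(p,n)$ is $n!\,\rho_1\cdots\rho_n\,x^{2n}\theta y^p$. Applying $\si$ to this component, we get
\begin{equation}\label{sigma-eq}
\pm n!\,c_1\cdots c_n\la_1\cdots\la_{2n}\,x^{2n}.
\end{equation}

\noindent
{\bf Step 4. Transfer to $M$}.
The obstruction to lifting the class of $\Xi$ to $H^{p+n}(F^p\Gamma\RR/F^{p+n+1}\Gamma\RR)$ lies in $H^{p+n+1}(F^p\Gamma\JJ/F^{p+n+1}\Gamma\JJ)$. This group has a filtration by subquotients of the groups $H^{n+1-i}(\Gamma\JJ^{p+i,\bullet})$ with $0\le i\le n$. So it vanishes by Lemma \ref{model-lem}(ii).

Choose a lift, and let $\wt z$ be its image in $H^n(\Gamma\RR^{p,\bullet})$. The image $z$ of $\wt z$ in $H^n(M,\Om^p_M)$ belongs to $Z^{p,n}_{n+1}(M)$. The class $\si(\wt z)\in H^n(\Gamma(\RR')^{0,\bullet})$ maps to the class of \eqref{sigma-eq}, so it is nonzero by Lemma \ref{model-lem}(iii). By Lemma \ref{model-lem}(i), we conclude that $\si(z)\neq 0$.
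\end{proof}

\begin{thebibliography}{9}

\bibitem{Bet} K.~Bettadapura, {\it Koszul's splitting theorem and the super Atiyah class}, arXiv:2009.00177.

\bibitem{BHRP} U.~Bruzzo, D.~Hern\'andez Ruip\'erez, A.~Polishchuk, {\it Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, Adv. Math. 415 (2023), 108890.

\bibitem{CNR} S.~L.~Cacciatori, S.~Noja, R.~Re, {\it The universal de Rham/Spencer double complex on a supermanifold}, Doc. Math. 27 (2022), 489--518.

\bibitem{DI} P.~Deligne, L.~Illusie, {\it Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem{DM} P.~Deligne, J.~W.~Morgan, {\it Notes on supersymmetry (following Joseph Bernstein)}, in {\it Quantum fields and strings: a course for mathematicians}, Vol.~1, Amer. Math. Soc., Providence, RI, 1999, 41--97.

\bibitem{Koszul} J.-L.~Koszul, {\it Connections and splittings of supermanifolds}, Differential Geom. Appl. 4 (1994), 151--161.

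\bibitem{Manin} Yu.~I.~Manin, {\it Gauge field theory and complex geometry}, Springer-Verlag, Berlin, 1988.

\bibitem{P} A.~Polishchuk, {\it De Rham cohomology for supervarieties}, arXiv:2305.01858.

\bibitem{Weyman} J.~Weyman, {\it Cohomology of vector bundles and syzygies}, Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
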